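\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
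\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[The second order term of analytic torsion]{The second order term of analytic torsion for congruence quotients of $\SL(n,\R)/\SO(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Let $X(N)$ be the principal congruence quotient of level $N$ of $\SL(n,\R)/\SO(n)$. For every irreducible representation not fixed by the Cartan involution, we determine the exact size of the difference between the logarithms of the analytic torsion and the $L^2$-torsion of $X(N)$. It is asymptotic to an explicit positive multiple of $\vol(X(N))N^{-2}\log N$ for $n=3$, and of $\vol(X(N))N^{-3}$ for $n=4$. For $n\geq5$ it is zero. Previously only upper bounds were known, and a power saving only for representations with a large spectral gap.

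\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent Ray--Singer torsion became a tool for studying torsion in the homology of arithmetic groups through the work of Bergeron and Venkatesh \cite{BV}. They showed that in towers of compact locally symmetric spaces with strongly acyclic coefficients, analytic torsion agrees with $L^2$-torsion to first order. This paper identifies the next term for the principal congruence subgroups of $\SL(n,\Z)$.

\subsection*{Analytic torsion in the non-compact setting}

Let $G=\SL(n,\R)$, $K=\SO(n)$, $\tilde X=G/K$ and $X(N)=\Gamma(N)\backslash\tilde X$, where $n,N\ge3$. We give $\tilde X$ the metric defined by the form $\tr(XY)$. Let $\theta$ be the Cartan involution and let $\tau$ be an irreducible finite-dimensional representation of $G$. Let $h_t^{\tau,p}$ be the trace of the heat kernel on $\tau$-valued $p$-forms on $\tilde X$, viewed as a function on $G$. Put
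\[
h_t=\sum_p(-1)^pp\,h_t^{\tau,p},\qquad J_N(f)=\frac{J_{\mathrm{geo}}(f\otimes\chi_{K(N)})}{\vol(X(N))}.
\]
Here $J_{\mathrm{geo}}$ is the geometric side of Arthur's trace formula for $\SL(n)$, and $\chi_{K(N)}$ is the normalized characteristic function of the adelic principal congruence subgroup. For a function $\varphi$ whose Mellin transform continues meromorphically from a right half-plane to $\mathbb C$, write
\[
\sT[\varphi]=\frac12\FP_{s=0}\Big(\frac1{s\Gamma(s)}\int_0^\infty\varphi(t)t^{s-1}dt\Big),
\]
where $\FP$ is the constant Laurent coefficient. If $\tau\not\cong\tau\circ\theta$, Matz and M\"uller \cite[Theorems 1.1 and 1.2]{MzM1} showed that $J_N(h_t)$ is such a function. The analytic torsion and the $L^2$-torsion are given by
\[
\log T_{X(N)}(\tau)=\vol(X(N))\,\sT[J_N(h_t)],\qquad \log T^{(2)}_{X(N)}(\tau)=\vol(X(N))\,\sT[h_t(1)].
\]
We study the normalized difference
\[
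\mathcal E(N)=\frac{\log T_{X(N)}(\tau)-\log T^{(2)}_{X(N)}(\tau)}{\vol(X(N))}.
\]

Matz and M\"uller \cite{MzM2} proved that $\mathcal E(N)\to0$. Berland \cite[Theorem 1.1]{Be1} proved that
\begin{equation}\label{berland}
\mathcal E(N)=O\big(N^{-(n-1)}(\log N)^a\big)
\end{equation}
for some $a>0$, provided that $\tau$ is $\lambda$-strongly acyclic (has spectral gap at least $\lambda$) for a sufficiently large $\lambda$ depending on $n$. In \cite{Be2} he extended this to other groups, with a hypothesis and an error term of the same kind. He suggested in \cite{Be1} that \eqref{berland} is sharp up to logarithms when $G$ has deficiency one, that is, for $n=3,4$, and that it can be improved otherwise.

\subsection*{Results}

Let $\Lambda=(\Lambda_1>\dots>\Lambda_n)$, with $\sum\Lambda_i=0$, be the highest weight of $\tau$ plus the half-sum $\rho$ of the positive roots. Put
\[
l_i=\Lambda_i-\Lambda_{i+1}\in\Z_{\geq1},\qquad l=\min(l_1,l_{n-1}),\qquad m=|l_1-l_{n-1}|.
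\]
For $n=3,4$, the condition $\tau\not\cong\tau\circ\theta$ means that $m\geq1$.

\begin{thm}\label{main}
Let $\tau$ be irreducible with $\tau\not\cong\tau\circ\theta$. There are constants $a=a(n)$ and $B=B(\tau)$ such that the following holds as $N\to\infty$.
\begin{enumerate}
\item If $n=3$, then with $\kappa=\min(3,4m/\sqrt3)>2$,
\[
\mathcal E(N)=\frac{A\log N+B}{N^2}+O\Big(\frac{(\log N)^a}{N^{\kappa}}\Big),\qquad A=\frac{2\sqrt6}{3\zeta(3)}\,l(3l+2m).
\]
\item If $n=4$, then with $\kappa=\min(5,3\sqrt5\,m/2)>3$,
\[
\mathcal E(N)=\frac{C}{N^3}+\frac{A\log N+B}{N^4}+O\Big(\frac{(\log N)^a}{N^{\kappa}}\Big),\qquad A=\frac{120\,l\,l_2(l+l_2)}{\pi^2\zeta(3)}.
\]
The constant $C=C(\tau)$ is given by \eqref{Cformula} and is strictly positive.
\item If $n\geq5$, then $T_{X(N)}(\tau)=T^{(2)}_{X(N)}(\tau)=1$ for every $N\geq3$.
\end{enumerate}
\end{thm}

\noindent Since $\vol(X(N))\asymp N^{n^2-1}$, we get the following form in terms of the volume.

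\begin{cor}
Let $V=\vol(X(N))$. For large $N$, the difference $\log T_{X(N)}(\tau)-\log T^{(2)}_{X(N)}(\tau)$ is positive and of exact order $V^{3/4}\log V$ if $n=3$, and positive and of exact order $V^{4/5}$ if $n=4$.
\end{cor}

\noindent Thus \eqref{berland} holds for every $\tau$ for which the torsion is defined in \cite{MzM1}, including the standard representation. The power of $N$ is optimal exactly for $n=3,4$, where the optimal powers of $\log N$ are $1$ and $0$ respectively. Part (3) answers a question left open in \cite[Remark 1.3]{MzM2}. It is a short consequence of an identity that Moscovici and Stanton \cite{MS} used in the compact case, and the work lies in parts (1) and (2).

We do not claim that $\kappa$ is optimal. For $n=4$ and $m=1$ the remainder absorbs the terms of order $N^{-4}$. We prove nothing about $\tau\cong\tau\circ\theta$ for $n=3,4$, where there is no spectral gap.

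The proof of \eqref{berland} cuts off the heat kernel before any non-unipotent class can contribute, which is why it needs a large gap. We cut off much further out, and bound the classes that then appear by a counting estimate in the spirit of Sarnak and Xue \cite{SX}. The main terms come from the elements with $(\gamma-1)^2=0$. For $n=4$ the coefficient of $N^{-3}\log N$ vanishes and $C$ comes from a weighted orbital integral, which we compute exactly.

\subsection*{Organization of the paper}

Section \ref{prelim} fixes notation and proves part (3). Section \ref{gap} gives an explicit spectral gap and bounds for kernels. Section \ref{tf} computes the contribution of the elements with $(\gamma-1)^2=0$, and Section \ref{counting} bounds the other elements. Section \ref{orbital} evaluates the orbital integrals, and Section \ref{proof} completes the proof. The appendix contains a count of ideals.

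\section{Preliminaries}\label{prelim}

\noindent Implied constants may depend on $n$ and $\tau$. The exponent $a$ depends only on $n$ and may change from line to line. The Haar measure on $G$ is the Riemannian measure of $\tilde X$ times the probability measure on $K$. We write $r(g)$ for the distance from $K$ to $gK$, $\Omega$ for the Casimir element, and $\mathfrak p$ for the space of traceless symmetric matrices. Spaces of matrices carry the standard Lebesgue measure.

\subsection*{The heat kernel}

For a finite-dimensional unitary representation $\nu$ of $K$, let $h_t^\nu$ be the trace of the convolution kernel of $e^{t\Omega}$ on $L^2(G,\nu)$. This function is invariant under conjugation by $K$. Together with its derivatives, it decays faster than any power of $\|g\|$ \cite[Proposition 2.4]{BM}. It is additive in $\nu$ and depends only on the isomorphism class of $\nu$. It is therefore defined for virtual representations, and depends only on their characters. By Kuga's lemma,
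\begin{equation}\label{char}
h_t=e^{-t(|\Lambda|^2-|\rho|^2)}h_t^\nu,\qquad \tr\nu(k)=\tr\tau(k)\cdot\frac{d}{dx}\Big|_{x=1}\det(1-x\Ad(k)|_{\mathfrak p}).
\end{equation}
This character vanishes at every $k$ that fixes a plane in $\mathfrak p$ pointwise (cf.\ \cite{MS}).

\begin{prop}\label{vanish}
If $n\geq5$, then $h_t(g)=0$ for all $\tau$, $t$ and $g$.
\end{prop}

\begin{proof}
Every $k\in K$ is conjugate in $K$ to a block diagonal matrix with $\lceil n/2\rceil\geq3$ blocks. The traceless matrices that are scalar on each block form a fixed subspace of $\mathfrak p$ of dimension at least two. Hence $\nu=0$.
\end{proof}

\noindent This proves Theorem \ref{main}(3), for any neat level. The same argument applies to any connected semisimple group of deficiency at least two. From now on $n\in\{3,4\}$, except that auxiliary statements are also used for $n=2$.

\subsection*{Constant terms}

Let $Q=MU$ be the block upper triangular parabolic subgroup of type $(n_1,n_2)$, and let $\sn(Y)\in U$ be the element with upper right block $Y$. The normalized constant term of a function $f$ on $G$ is
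\[
f^{(n_1,n_2)}(g_1,g_2)=|\det g_1|^{(n_1-n_2)/2}\int f\mat{g_1}{Y}{0}{g_2}dY.
\]
Let $h_t^{M,\nu}$ be the analogue of $h_t^\nu$ for $M$ and $\nu|_{K\cap M}$. We have the standard formula
\begin{equation}\label{ct}
(h_t^\nu)^{(n_1,n_2)}=2^{n_1n_2/2}e^{-t|\rho_Q|^2}h_t^{M,\nu}.
\end{equation}
Indeed, after twisting by $\delta_Q^{1/2}$, the operator $\Omega$ acts on left $U$-invariant sections as $\Omega_M-|\rho_Q|^2$. The Riemannian measure on $U$ is $2^{-n_1n_2/2}dY$, and \eqref{ct} follows from uniqueness for the heat equation.

Let $\Xi$ be Harish-Chandra's spherical function, and put $\Xi_u=\Xi\cdot1_{r\leq u}$ for $u\geq1$. We use two estimates of Harish-Chandra (\cite{HC66}, see also \cite[Part II]{Va}):
\begin{gather}
(\Xi_u)^{(n_1,n_2)}\ll u^a\,\Xi^M_u\leq u^a,\label{HC1}\\
\prod_{i<j}|\gamma_i-\gamma_j|\int_{G/G_\gamma}\Xi_u(x\gamma x^{-1})dx\ll u^a.\label{HC2}
\end{gather}
The second is uniform over regular semisimple $\gamma\in G$ with eigenvalues $\gamma_i$, for fixed measures on the Cartan subgroups.

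\subsection*{Lattices}

We identify $\SL(n,\Z)\backslash G$ with the space $\cL$ of unimodular lattices $L=x^{-1}\Z^n$, and give it the invariant probability measure. Put
\[
\Gamma_L=x^{-1}\Gamma(N)x=\{g\in G: (g-1)L\subseteq NL\}.
\]
Let $\alpha(L)\geq1$ be the largest inverse covolume of a non-zero sublattice of $L$, of any rank. Then $\alpha(L^*)=\alpha(L)$. By Minkowski's theory, $L$ has a basis with $\prod|b_i|\ll1$ and $|b_i|\ll\alpha(L)$, and $L$ has $O(y^n\alpha(L))$ points in the ball of radius $y\gg1$.

Let $\Psi\geq0$ be a function of pairs $(L,L')$, where $L'\subset L$ is primitive of rank $j$. The Siegel--Weil unfolding formula reads
\begin{equation}\label{unfold}
\int_\cL\sum_{L'}\Psi(L,L')\,dL=c_{n,j}\int\Psi(p\Z^n,p\Z^j)\,\beta^n\,\frac{d\beta}\beta\,dY\,dg_1\,dg_2\,dk,
\end{equation}
where $p=k\diag(\beta^{1/j}g_1,\beta^{-1/(n-j)}g_2)\sn(Y)$. Here $\beta>0$ is the covolume of $L'$. The other variables carry probability measures: $k\in K$, the matrix $Y$ is taken modulo $\Z$, and $L_1=g_1\Z^j$ and $L_2=g_2\Z^{n-j}$ are unimodular lattices.

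Siegel's mean value theorem gives $c_{n,1}=|S^{n-1}|/(2\zeta(n))$. Counting flags of ranks $1$ and $2$ in two ways gives $c_{4,2}c_{2,1}=c_{4,1}c_{3,1}$. Hence
\[
c_{3,1}=2\pi/\zeta(3),\qquad c_{4,1}=90/\pi^2,\qquad c_{4,2}=30/\zeta(3).
\]
By \eqref{unfold} the set $\{\alpha>y\}$ has measure $O(y^{-n})$, so $\alpha^{3/2}$ is integrable.

\section{The spectral gap and bounds on kernels}\label{gap}

\noindent For $i<j$ put
\[
\eps_{ij}=(-1)^{i+j+1},\qquad k_{ij}=\Lambda_i-\Lambda_j,\qquad
z_{ij}=\begin{cases}\sqrt{3/2}\,|\Lambda_i+\Lambda_j|,&n=3,\\ |\Lambda_i+\Lambda_j|,&n=4.\end{cases}
\]
For $n=4$ let $k'_{ij}=k_{i'j'}$, where $i'<j'$ are the two other indices. The smallest $z_{ij}$ is $z_0:=z_{1n}$. It equals $m/\sqrt6$ for $n=3$ and $m/2$ for $n=4$.

\begin{lem}
On $\tilde X$ and on every $X(N)$, the Laplacians on $\tau$-valued forms satisfy $\Delta_p(\tau)\geq z_0^2$.
\end{lem}

\begin{proof}
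Take a fundamental Cartan subalgebra and a $\theta$-stable positive system. Then $\theta(x_1,\dots,x_n)=-(x_n,\dots,x_1)$. Write $x_\pm=(x\pm\theta x)/2$. Let $\pi$ be irreducible and unitary with $\Hom_K(\bigwedge^p\mathfrak p\otimes\tau^*,\pi)\neq0$. By \cite[proof of Lemma 4.1]{BV},
\[
\tau(\Omega)-\pi(\Omega)\geq|\Lambda|^2-|(\mu+w\rho)_+|^2
\]
for some weight $\mu$ of $\tau^*$ and some $w\in S_n$ with $\theta w\rho=w\rho$. The vector $\mu+w\rho$ lies in the convex hull of the permutations of $-\Lambda$. By convexity the right side is at least $\min_{w'\in S_n}|(w'\Lambda)_-|^2=\min z_{ij}^2$. Kuga's lemma and the spectral decomposition finish the proof.
\end{proof}

\noindent Put $D_p=(\Delta_p(\tau)-z_0^2)^{1/2}$. For an even $\psi\in C_c^\infty(\R)$, consider the operators $\hat\psi(D_p)=\int\psi(s)\cos(sD_p)ds$, as in \cite{CGT}. Let $h_\psi$ be the sum over $p$ of $(-1)^pp$ times the trace of the convolution kernel of $\hat\psi(D_p)$ on $\tilde X$.

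For $f$ on $G$, let $\|f\|_b$ be the sum of the $L^1$-norms of its left invariant derivatives of order at most $b$, where $b$ is the integer in Theorem \ref{FL} below. Fix a sufficiently large integer $q$ and put $\|\psi\|=\sum_{i\leq4q}\|\psi^{(i)}\|_{L^1}$.

\begin{lem}\label{kernel}
Let $\psi$ be supported in $[-u,u]$, $u\geq1$. Then $|h_\psi|\ll\|\psi\|\,\Xi_u$ and $\|h_\psi\|_b\ll\|\psi\|e^{au}$. Moreover, uniformly in $u$, $N$ and $L$,
\[
\Big|\sum_{g\in\Gamma_L}h_\psi(g)\Big|\ll\|\psi\|\cdot\#\{g\in\Gamma_L:r(g)\leq2\}.
\]
\end{lem}

\begin{proof}
By finite propagation speed the kernel on $\tilde X$ is supported in $r\leq u$, and its sum over $\Gamma(N)$ is the kernel of $\hat\psi(D_p)$ on $X(N)$. On either space, let $E_x$ be $(1+D_p^2)^{-q}$ followed by evaluation at $x$. The kernel of $\hat\psi(D_p)$ is $E_xSE_y^*$, where $S=(1+D_p^2)^{2q}\hat\psi(D_p)$ has norm $O(\|\psi\|)$.

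On $\tilde X$ this writes $h_\psi$ as a finite sum of matrix coefficients $\langle g\xi,S^*\xi\rangle$ of multiples of $L^2(G)$. The vectors $\xi$ are fixed, $K$-finite and, for large $q$, of class $C^b$. The operator $S$ commutes with $G$. So the first bound follows from \cite[Theorem 2]{CHH}. The derivatives of order at most $b$ are $O(\|\psi\|)$, which gives the second bound.

On $X(N)$, apply the Sobolev inequality and the elliptic estimate on a unit ball of $\tilde X$ centred above $x$. This bounds $\|E_x\|^2$ by a constant times the multiplicity of the covering map on that ball, which gives the last claim.
\end{proof}

\section{Analysis of the trace formula}\label{tf}

\subsection*{Truncation}

Let $\cL_T$ be the set of lattices whose sublattices of rank $j$ have covolume greater than $e^{-j(n-j)T}$, for $0<j<n$. This is Arthur's truncated domain with parameter $2T\rho^\vee$. For $\cS\subseteq G$ stable under conjugation by $\GL(n,\R)$, put
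\[
I^T_{N,\cS}(f)=\int_{\cL_T}\sum_{g\in\Gamma_L\cap\cS}f(g)\,dL.
\]
We need the following case of the main theorem of Finis and Lapid \cite{FL}, which includes the polynomial dependence on the level. For $\SL(n)$, Arthur's distinguished parameter is $T_0=0$.

\begin{thm}[\cite{FL}]\label{FL}
There are an integer $b=b(n)$ and polynomials $J^T_{N,\cS}(f)$ in $T$ of degree less than $n$ such that
\[
|I^T_{N,\cS}(f)-J^T_{N,\cS}(f)|\ll N^b\|f\|_b\,e^{-T}
\]
for all $N\geq1$ and all $T$ larger than a constant depending on $n$. Their coefficients are continuous linear forms on the space of $f$ with all derivatives integrable, and $J_N=J^0_{N,G}$.
\end{thm}

\noindent Let $\cS_0=\{g:(g-1)^2=0\}$ and $\cS_1=G\setminus\cS_0$. We split
\[
J_N=M_N+E_N,\qquad M_N=J^0_{N,\cS_0},\qquad E_N=J^0_{N,\cS_1}.
\]

\subsection*{The main terms}

Unipotent contributions of this kind were computed in \cite{HW} and \cite{Ch}. We give a direct derivation, which shows the dependence on $N$.

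\begin{prop}\label{mainterms}
Let $f\in C_c^\infty(G)$ be invariant under conjugation by $K$. Then
\begin{align*}
M_N(f)=f(1)&+\frac{c_{n,1}}{N^{n-1}}\int_{\R^{n-1}}f(\sn(y))\Big(\log\frac{|y|}N+\frac{\zeta'}{\zeta}(n-1)\Big)dy\\
&+\frac{c_{4,2}}{2N^4}\int_{M_2(\R)}f(\sn(Y))\Big(\log\frac{|\det Y|}{N^2}+\gamma_0\Big)dY.
\end{align*}
The last term is present only for $n=4$, and $\gamma_0$ is Euler's constant plus $\zeta'(2)/\zeta(2)$.
\end{prop}

\begin{proof}
Fix $f$ and $N$. It suffices to compute $I^T_{N,\cS_0}(f)$ up to $o(1)$ as $T\to\infty$. Write $g=1+NX$, where $X\in\End L$ has rank $j$ and $X^2=0$. We first keep only some of the conditions defining $\cL_T$.

\emph{Rank one.} We have $X=d\,v\otimes w$ with $d\geq1$, where $v\in L$ and $w\in L^*$ are primitive, $w(v)=0$, and $v$ is taken up to sign. We keep the conditions $|v|,|w|>e^{-(n-1)T}$. Apply \eqref{unfold} to $L'=\Z v$, and Siegel's theorem to $w\in(L/L')^*$, a lattice of covolume $\beta$. In the variable $y=\beta w$ the resulting measure is $c_{n,1}\zeta(n-1)^{-1}dy\,d\beta/\beta$. Since $K$ is transitive on orthonormal pairs, we obtain
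\[
\frac{c_{n,1}}{\zeta(n-1)}\sum_{d\geq1}\int f(\sn(Ndy))\max\big(0,\log|y|+2(n-1)T\big)dy.
\]
Dropping the maximum costs $o(1)$ and leaves a polynomial in $T$. Its value at $0$ is the second term of the formula.

\emph{Rank two.} Here $n=4$. Put $L'=L\cap X\R^4$ and keep the condition $\beta>e^{-4T}$. In the coordinates of \eqref{unfold}, $g$ is $K$-conjugate to $\sn(Y')$ with $Y'=N\beta g_1Bg_2^{-1}$, where $B$ is a non-singular integral matrix. For each sign, the $B$ of determinant $\pm d$ form $\sigma_1(d)$ orbits under $\SL(2,\Z)$, where $\sigma_1$ is the divisor sum. If $Y'=\sqrt y\,g'$ with $g'\in\SL(2,\R)$, then $dY'=\zeta(2)\,y\,dy\,dg'$, where $dg'$ gives $\SL(2,\Z)$ covolume one. Unfolding and substituting $y=N^2\beta^2d$, we obtain
\[
\frac{c_{4,2}}{2\zeta(2)N^4}\int f(\sn(Y'))\sum_{d<|\det Y'|e^{8T}/N^2}\frac{\sigma_1(d)}{d^2}\,dY'.
\]
Now $\sum_{d<x}\sigma_1(d)d^{-2}-\zeta(2)(\log x+\gamma_0)$ is $O(1+\log^+(1/x))$ and tends to $0$ as $x\to\infty$. Dominated convergence gives the third term.

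\emph{The omitted conditions.} It remains to see that the lattices $L\notin\cL_T$ contribute $o(1)$ to these two integrals. On the support of $f$ we have $\|X\|\ll1$. In rank one, passing to $(L^*,X^t)$ allows us to assume $|v|\leq|w|$. So in both cases $e^{-j(n-j)T}<\beta\ll1$. Put $\alpha_i=\alpha(L_i)$.

For given $(L,L')$ there are $O(\beta^{-n}\alpha_1\alpha_2)$ choices of $X$. In rank one this is a count of points of $L_2^*$ in a ball of radius $O(\beta^{-n/(n-1)})$. In rank two, using reduced bases, the four entries of $B$ are $O(\beta^{-1}\alpha_1^{\pm1}\alpha_2^{\pm1})$. The two smallest of these bounds lie in one row or column. So if a non-singular $B$ exists, the three largest bounds are at least $1$. Their product is $O(\beta^{-3}\alpha_1\alpha_2)$, and the last entry takes $O(\beta^{-1})$ values.

Let $L''\subset L$ have rank $i<n$ and meet $L'$ in rank $i_1$. Its covolume is at least
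\[
\beta^{(i_1n-ij)/(j(n-j))}(\alpha_1\alpha_2)^{-1}\gg e^{-T\max(0,\,i_1n-ij)}(\alpha_1\alpha_2)^{-1}.
\]
Since $i_1\leq\min(i,j)$, we have $i_1n-ij\leq i(n-i)-1$ unless $i=i_1=j$. In that case the covolume is at least $\beta$. Thus $L\notin\cL_T$ forces $\alpha_1\alpha_2\gg e^T$. By \eqref{unfold} and the integrability of $\alpha^{3/2}$, these lattices contribute $O(Te^{-T/2})$.
\end{proof}

\section{Counting the remaining elements}\label{counting}

\noindent In this section $H\geq u\geq1$, and for $\cS\subseteq G$ we put
\[
\Sigma(\cS)=\int_{\alpha(L)\leq e^H}\ \sum_{g\in\Gamma_L\cap\cS}\Xi_u(g)\,dL.
\]
The first lemma unfolds this integral by adding a cyclic vector, as in the method of Jacquet and Zagier \cite{JZ}. For the resulting link with ideals of orders, see Yun \cite{Yun}.

\begin{lem}\label{free}
Let $n=kd\le4$, and let $P\in\Z[x]$ be monic of degree $d\geq2$. If $k=2$, assume that $P$ has distinct real roots. Let $\cS_P$ be the set of $g\in G$ for which the $\R[x]$-module $\R^n$ is isomorphic to $(\R[x]/P)^k$. Then, uniformly in $P$,
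\[
\Sigma(\cS_P)\ll N^{-k^2d(d-1)/2}H^a.
\]
\end{lem}

\begin{proof}
\emph{A measure on $\cS_P$.} For $v\in(\R^n)^k$ let $h(g,v)$ be the matrix with columns $g^iv_s$, where $0\leq i<d$ and $1\leq s\leq k$. The map $(g,v)\mapsto h(g,v)$ is an equivariant bijection from the pairs with $g\in\cS_P$ and $\det h\neq0$ onto $\GL(n,\R)$. Hence there is an invariant measure $\mu_P$ on $\cS_P$ with
\[
d\mu_P(g)\,dv=|\det h|^kd^\times h.
\]
A substitution $g\mapsto cg+c'$ translates $h$ on the right, and so multiplies this measure by $|c|^{k^2d(d-1)/2}$.

We claim that $\mu_P(\Xi_u)\ll u^a$. Suppose first that $k=2$, and let $\gamma_1,\gamma_2$ be the roots of $P$. On $\mathrm O(4)$-invariant functions, $\mu_P$ is a multiple of $f\mapsto f^{(2,2)}(\gamma_1,\gamma_2)$. The multiple is independent of $P$ by the scaling rule, so \eqref{HC1} applies.

Suppose that $k=1$, and let $C_P$ be the companion matrix. The map $(h,P)\mapsto(hC_Ph^{-1},he_1)$ is an open immersion of complex varieties. By equivariance, its Jacobian relative to $d^\times h\,dP$ is $\det h$ times a polynomial in $P$. This polynomial has no zeros, so it is constant. Thus $d\mu_P\,dP$ is a constant multiple of Lebesgue measure on $M_n(\R)$. For separable $P$, the claim now follows from Weyl's integration formula and \eqref{HC2}. It extends to all $P$ by Fatou's lemma, because
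\[
\mu_P(f)=\int f(hC_Ph^{-1})\,e^{-\pi|he_1|^2}|\det h|\,d^\times h .
\]

\emph{Unfolding.} Write $g=1+NX$. The minimal polynomial of $X$ is $P_N(x)=N^{-d}P(1+Nx)$, which is integral unless the sum is empty. Put $\cO=\Z[x]/P_N$. Let $X_0$ be multiplication by $x$ on $\cO^k=\Z^n$, and let $v^0_s$ be the standard generators of $\cO^k$.

Let $Z$ be a large constant times $e^H$. If $\alpha(L)\leq e^H$, there are $\gg Z^{nk}$ tuples $v\in L^k$ with $|v_s|\leq Z$ and $\det h(X,v)\neq0$. Indeed, in a reduced basis these balls contain a box with $\gg Z^{nk}$ points and at least $2n$ points on each side. A non-zero polynomial of degree $n$ vanishes on at most half of such a box.

For such $v$ put $h=h(X,v)$. Then $X=hX_0h^{-1}$, and $h^{-1}L$ is an $\cO$-module containing $\cO^k$ with index $j=|\det h|\leq e^{aH}$. Since $\Hom(\cO,\Z)\cong\cO$, the number of such modules equals the number $a_k(j)$ of submodules of $\cO^k$ of index $j$. For each module, the integral over $L$ unfolds to an integral over $|\det h|=j$. This gives
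\[
\Sigma(\cS_P)\ll Z^{-nk}\sum_{j\leq e^{aH}}a_k(j)\Theta(j),
\]
where
\[
\Theta(y)=\int_{|\det h|=1}\Xi_u(1+NhX_0h^{-1})\prod_s1_{y^{1/n}|hv_s^0|\leq Z}\,dh.
\]
The function $\Theta$ is decreasing. By the definition of $\mu_P$ and the scaling rule,
\[
j^k\Theta(j)\ll\int_0^\infty\Theta(y)y^k\frac{dy}y\ll Z^{nk}N^{-k^2d(d-1)/2}\mu_P(\Xi_u).
\]
Finally, $\sum_{j\leq e^{aH}}a_k(j)j^{-k}\ll H^a$ by Proposition \ref{ideals}.
\end{proof}

\begin{lem}\label{ranktwo}
Let $n=4$, and let $\cS'_s$ be the set of $g\in\cS_1$ with $\rank(g-1)=2$ and $\tr g=s$. Then $\Sigma(\cS'_s)\ll N^{-5}H^a$, uniformly in $s$.
\end{lem}

\begin{proof}
Write $g=1+NX$ and apply \eqref{unfold} to $L'=L\cap X\R^4$. Since $\|X\|\ll e^u$, applying $X$ to a reduced basis of $L$ shows that $e^{-H}\leq\beta\leq e^{aH}$. Hence also $\alpha(L_1)\leq e^{aH}$. The upper blocks $(A,B)$ of $p^{-1}Xp$ form an integral matrix of rank two with $A\neq0$, and $g$ is $K$-conjugate to
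\[
\mat{g_1(1+NA)g_1^{-1}}{N\beta g_1(B-AY)g_2^{-1}}{0}{1}.
\]
For fixed $A$ and $\varphi\geq0$ we have
\[
\iint\sum_B\varphi\big((B-AY)g_2^{-1}\big)\,dY\,dg_2=\int_{M_2(\R)}\varphi.
\]
If $A$ is invertible, the integral over $Y$ gives this. If $A$ has rank one, multiplying on the left by an element of $\SL(2,\Z)$ makes its second row zero. The integral over $Y$ then handles the first row of $B$. The second row runs over the non-zero integral vectors, and Siegel's theorem applies.

So the sum over $B$ produces $(N\beta)^{-4}$ times a constant term of $\Xi_u$. By \eqref{HC1} it is $O((N\beta)^{-4}u^a)$ times the value at $g_1(1+NA)g_1^{-1}$ of the function $\Xi_u$ of $\SL(2,\R)$. The integral over $\beta$ contributes $O(H)$. The element $1+NA\in\SL(2,\Z)$ is non-scalar of trace $s-2$. Lemma \ref{free} with $n=2$ therefore bounds the remaining sum and integral by $N^{-1}H^a$.
\end{proof}

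\noindent Put $R=(n^2-1)|\rho|^{-1}\log N$. Thus $R=4\sqrt2\log N$ for $n=3$, and $R=3\sqrt5\log N$ for $n=4$.

\begin{prop}\label{count}
If $u=\vartheta R$ with $\vartheta\leq1$, then $\Sigma(\cS_1)\ll N^{-(2n-3)(1-\vartheta)}H^a$.
\end{prop}

\begin{proof}
Let $g\in\Gamma_L\cap\cS_1$ with $r(g)\leq u$, and let $\chi=x^n-e_1x^{n-1}+e_2x^{n-2}-\cdots$ be its characteristic polynomial. Since $N^{-n}\chi(1+Nx)$ is integral and $e_n=1$, we have
\[
e_1\equiv n\bmod N^2,\qquad e_{n-1}\equiv e_1\bmod N^3,
\]
and for $n=4$ also $e_2\equiv e_1+e_3-2\bmod N^4$. Accordingly put $(d_j)=(2,3)$ for $n=3$ and $(d_j)=(2,4,3)$ for $n=4$.

Let $\xi$ be the decreasing vector of logarithms of the singular values of $g$. Then $|\xi|\leq u$ and $e_j\ll e^{\varpi_j(\xi)}$, where the $\varpi_j$ are the fundamental weights. Cover the ball $|\xi|\leq u$ by unit cubes. It follows that the number of possible $\chi$ is
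\[
\ll u^{n-1}\max_{|\xi|\le u}\prod_j\big(1+e^{\varpi_j(\xi)}N^{-d_j}\big)\leq u^{n-1}\sum_Ie^{|\varpi_I|u}N^{-d_I},
\]
where $\varpi_I$ and $d_I$ denote sums over $I\subseteq\{1,\dots,n-1\}$.

We have $|\varpi_I|R\leq\big(d_I+\binom n2\big)\log N$ for every $I$. For $n=3$ this follows from $|\varpi_j|^2=\frac23$ and $|\rho|^2=2$. For $n=4$ it follows from the values $|\varpi_I|^2=\frac34,1,2,\frac{11}4,5$ for $I=\{1\},\{2\},\{1,3\},\{1,2\},\{1,2,3\}$ and their mirror images. Hence there are $O(u^aN^{\vartheta\binom n2})$ polynomials. By Lemma \ref{free}, the $g$ with a cyclic vector contribute $O(N^{-(1-\vartheta)\binom n2}H^a)$. This is enough, since $\binom n2\geq2n-3$.

If $g$ has no cyclic vector, its first non-trivial invariant factor $P$ satisfies $P^2\mid\chi$. Suppose that $P$ is linear. Its root is $\pm1$ and is congruent to $1$ modulo $N$, so it is $1$. Then $\rank(g-1)\leq n-2$. Rank at most one would give $g\in\cS_0$, because $\det g=1$. So $n=4$ and $g\in\cS'_{e_1}$. Since $e_1\ll e^{|\varpi_1|u}\leq N^{6\vartheta}$, there are $O(1+N^{6\vartheta-2})=O(N^{5\vartheta})$ possible traces, and Lemma \ref{ranktwo} gives the required bound.

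Otherwise $n=4$, $P=x^2-sx\pm1$ and $g\in\cS_P$. Integrality of $N^{-2}P(1+Nx)$ forces the plus sign and $s\equiv2\bmod N^2$. Also $s\neq2$, since $g\notin\cS_0$. So $P$ has distinct real roots, and there are $O(N^{6\vartheta-2})$ values of $s$. By Lemma \ref{free} these elements contribute $O(N^{-6(1-\vartheta)}H^a)$.
\end{proof}

\section{Orbital integrals of the heat kernel}\label{orbital}

\subsection*{The group $\SL(2,\R)$}

Let $\sigma_k$ be the irreducible representation of $\SL(2,\R)$ of dimension $k$, and put $e_{t,k}=\sum_p(-1)^ph_t^{\sigma_k,p}$. Our metric on the hyperbolic plane $\mathbb H$ has curvature $-2$. Let $dA$ be the area for curvature $-1$, which is twice ours. Let $R_\phi$ be the rotation matrix with angle $\phi\in(0,\pi)$. The Gauss--Bonnet and Lefschetz formulas (see \cite[Chapter 7]{Bi}) give
\begin{equation}\label{lef}
e_{t,k}(1)=-\frac k\pi,\qquad \sin\phi\int_{\mathbb H}e_{t,k}(xR_\phi x^{-1})\,dA(x)=2\sin k\phi.
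\end{equation}
The virtual representation of $\SO(2)$ underlying $e_{t,k}$ restricts to zero on $\{\pm1\}$. So $e_{t,k}^{(1,1)}=0$ by \eqref{ct}. Define
\[
W_k(t,u)=\frac12\int_\R e_{t,k}\mat{e^u}{x}{0}{e^{-u}}\log(x^2+4\sinh^2u)\,dx.
\]

\begin{lem}\label{sl2}
We have $\displaystyle W_k(t,u)=2k\int_0^t\frac{e^{-k^2s/2-u^2/(2s)}}{\sqrt{2\pi s}}\,ds$.
\end{lem}

\begin{proof}
For $u\neq0$ put $x=2y\sinh u$, and let $F(u,y)$ be $2|\sinh u|$ times the value of $e_{t,k}$ in the integrand. Then $\int F\,dy=0$, so $W_k=\frac12\int F\log(1+y^2)dy$. On such functions $F$, the operator $2\Omega$ acts as
\[
\partial_u^2-1-(\sinh u)^{-2}\,\partial_y(1+y^2)\partial_y.
\]
Since $\partial_y(1+y^2)\partial_y\log(1+y^2)$ is constant, integration by parts gives
\begin{equation}\label{pde}
2\partial_tW_k=(\partial_u^2-k^2)W_k\qquad(u\neq0).
\end{equation}
The function $W_k$ is continuous in $u$. Differentiating the logarithm shows that $\partial_uW_k$ jumps by $4\pi e_{t,k}(1)=-4k$ at $u=0$. Hence $(2\partial_t-\partial_u^2+k^2)W_k=4k\delta_0(u)$ as distributions.

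On the triangular matrices above, the leading terms of the heat parametrices cancel, because the virtual dimension is zero. This gives $e_{t,k}\ll t^{-1/2}e^{-cr^2/t}$ there, for $t\leq1$ and some $c>0$. So $W_k(t,\cdot)\to0$ in $L^1$ as $t\to0$. The function $W_k$ decays rapidly in $u$, and solving the equation by Fourier transform gives the formula.
\end{proof}

\subsection*{Constant terms of $h_t$}

Sums without indices run over the pairs $i<j$, and we drop the subscripts of $\eps,k,k',z$. The following computation is familiar from the compact case \cite{MS,MP}.

\begin{lem}\label{constant}
Let $g_1,g_2\in\SL(2,\R)$. For $n=3$,
\[
h_t^{(2,1)}(g_1,1)=-2\sum\eps\,\frac{e^{-tz^2}}{\sqrt{4\pi t}}\,e_{t,k}(g_1).
\]
For $n=4$ we have $h_t^{(3,1)}=0$ and
\[
h_t^{(2,2)}(e^sg_1,e^{-s}g_2)=-4\sum\eps\,\frac{e^{-tz^2-s^2/t}}{\sqrt{4\pi t}}\,e_{t,k}(g_1)e_{t,k'}(g_2).
\]
\end{lem}

\begin{proof}
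An element of $\mathrm O(3)\times\mathrm O(1)$ preserves an orthogonal decomposition of $\R^4$ into three subspaces. So the character \eqref{char} vanishes on $K\cap M$ for the type $(3,1)$, and $h_t^{(3,1)}=0$ by \eqref{ct}.

For the type $(2,n-2)$, the identity component of $M$ is $\R_{>0}\times\SL(2,\R)^{n-2}$. As a representation of $\SO(2)^{n-2}$ we have $\mathfrak p\cong\R\oplus\mathfrak p_1\oplus\mathfrak u$, where $\mathfrak p_1$ belongs to $\SL(2,\R)^{n-2}$. So the character \eqref{char} restricts to
\[
-\det(1-\Ad|_{\mathfrak p_1})\det(1-\Ad|_{\mathfrak u})\tr\tau.
\]
By Weyl's character formula, the product of the last two factors is the character of $\sum\eps\,\sigma_k$ for $n=3$, and of $\sum\eps\,\sigma_k\boxtimes\sigma_{k'}$ for $n=4$. In these two cases $|\Lambda|^2=z^2+k^2/2$ and $|\Lambda|^2=z^2+(k^2+k'^2)/2$ respectively. Since $\sigma_k(\Omega)=(k^2-1)/2$, formula \eqref{ct} gives the result.
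\end{proof}

\subsection*{The weighted integral for $n=4$}

Put
\[
\cW(t)=\int_{\R^3}h_t(\sn(y))\log|y|\,dy.
\]

\begin{prop}\label{weighted}
We have
\[
\cW(t)=\frac1{2\pi^2}\sum\eps\,k\,\frac{e^{-tz^2}}{\sqrt{4\pi t}}\Big(\frac2t+k^2-k'^2-2\partial_t\Big)W_{k'}(t,0).
\]
\end{prop}

\begin{proof}
\emph{A limit formula.} Let $\Phi$ be a Schwartz function on $M_3(\R)$ that is invariant under conjugation by $\SO(3)$. For $\eta>0$ put
\[
F_\Phi(\xi,\eta,c)=\eta\int_{\mathbb H}\int_{\R^2}\Phi\mat{\xi+\eta\,xR_{\pi/2}x^{-1}}{y}{0}{c}dy\,dA(x).
\]
This is the normalized orbital integral at the eigenvalues $\xi\pm i\eta$ and $c$. Harish-Chandra's limit formula \cite{HC64} states that at a scalar matrix $c_0$,
\begin{equation}\label{limit}
4\pi^2\Phi(c_0)=\lim_{(\xi,\eta,c)\to(c_0,0,c_0)}\partial_\eta\big((\tfrac12\partial_\xi-\partial_c)^2+\tfrac14\partial_\eta^2\big)F_\Phi.
\end{equation}
The constant $4\pi^2$ is read off from $\Phi(X)=e^{-\|X\|^2}$, for which $F_\Phi=2\pi^2e^{2\eta^2-2\xi^2-c^2}\int_\eta^\infty e^{-4v^2}dv$.

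Let $A\in\GL(3,\R)$ and $d=1/\det A$, and assume that $d$ is not an eigenvalue of $A$. We take
\[
\Phi(A)=\int_{\R^3}h_t(g)\log\|\Pi(g)\|\,dy,\qquad g=\mat Ay0d.
\]
Here $\Pi(g)$ is the spectral projection of $g$ for the eigenvalue $d$, so that $\|\Pi(g)\|^2=1+|(A-d)^{-1}y|^2$. Fix $s_0>0$. Multiplying $\Phi$ by a smooth function of the characteristic polynomial, equal to $1$ near $(x-e^{s_0})^3$ and of small support, makes it a Schwartz function. So \eqref{limit} applies at $c_0=e^{s_0}$. Since $h_t^{(3,1)}=0$, at this point we may replace the weight by $\frac12\log((c_0-d)^2+|y|^2)$. Hence $\Phi(e^{s_0})\to\cW(t)$ as $s_0\to0$.

\emph{Descent.} The next step is a case of Arthur's descent formula \cite[\S18]{Ar2}. By the Iwasawa decomposition, $F_\Phi$ is an invariant integral of $h_t\log\|\Pi\|$ over the conjugacy class in $G$ with eigenvalues $\xi\pm i\eta,c,d$. For $g$ in this class, let $V$ be the real plane belonging to $\xi\pm i\eta$, and write $\Pi=v\otimes w$. Let $\Pi'$ be the restriction of $\Pi$ to $V+\R v$, and let $\Pi''$ be the induced map on $\R^4/V$. If $\bar v$ is the component of $v$ orthogonal to $V$, then
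\[
\|\Pi'\|=|v|/|\bar v|,\qquad \|\Pi''\|=|\bar v||w|,\qquad\|\Pi\|=\|\Pi'\|\,\|\Pi''\|.
\]
Compute the integral of $h_t\log\|\Pi'\|$ in block triangular coordinates with $c$ placed last. The weight then depends only on the upper left $3\times3$ block. So this integral vanishes, because $h_t^{(3,1)}=0$.

In the original coordinates $\|\Pi''\|^2=1+g_{34}^2/(c-d)^2$ depends only on the lower right $2\times2$ block. Put $\xi+i\eta=e^{s+i\phi}$ and $c=e^{u-s}$, so that $d=e^{-u-s}$. Lemma \ref{constant} and \eqref{lef} give
\[
F_\Phi=-8\sum\eps\,\frac{e^{-tz^2-s^2/t}}{\sqrt{4\pi t}}\sin(k\phi)\,W_{k'}(t,u).
\]
This is smooth near $(s,\phi,u)=(s_0,0,2s_0)$.

Up to a constant, the operator in \eqref{limit} is the Vandermonde determinant of the derivatives with respect to the three eigenvalues. Since $x^2\partial_x^2=(x\partial_x)^2-x\partial_x$, at the scalar point it equals $c_0^{-3}$ times the same operator in logarithmic coordinates. That operator is $\frac14\partial_\phi((\partial_s-\partial_u)^2+\partial_\phi^2)$. Let $s_0\to0$. The mixed term tends to zero, $\partial_s^2$ contributes $-2/t$, and $\partial_u^2$ is given by \eqref{pde}. This yields the formula.
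\end{proof}

\begin{prop}\label{positive}
We have $\cW(t)>0$ for all $t>0$, and $\cW(t)=O(t)$ as $t\to0$.
\end{prop}

\begin{proof}
Put
\begin{align*}
\varphi_1(x)&=xe^{x^2/2}=\sqrt{2/\pi}\int_0^\infty\xi e^{-\xi^2/2}\sinh(\xi x)\,d\xi,\\
\varphi_2(y)&=e^{y^2/2}\int_0^ye^{-v^2/2}dv=\int_0^\infty e^{-\eta^2/2}\sinh(\eta y)\,d\eta,
\end{align*}
and $\Box=\partial_x^2-\partial_y^2$. Then
\[
\Box\big(\varphi_1(x)\varphi_2(y)\big)=\varphi_1(x)\big((2+x^2-y^2)\varphi_2(y)-y\big).
\]
By Lemma \ref{sl2}, $W_{k'}(t,0)=\sqrt{8/\pi}\,e^{-y^2/2}\varphi_2(y)$ with $y=k'\sqrt t$. Set
\[
\Psi(x,y)=\Box\big(\varphi_1(x)\varphi_2(y)-\varphi_2(x)\varphi_1(y)\big),\qquad x_i=l_i\sqrt t.
\]
The function $\Psi$ is symmetric and odd in each variable. Grouping complementary pairs in Proposition \ref{weighted}, we find
\[
\sqrt2\,\pi^3t^2e^{t|\Lambda|^2}\cW(t)=\Psi(x_1,x_3)-\Psi(x_1+x_2,x_2+x_3)+\Psi(x_1+x_2+x_3,x_2).
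\]
By symmetry we may assume $x_1\geq x_3$. Since $\Psi(x_1+x_3,0)=0$, the right side equals
\begin{equation}\label{rectangle}
\int_0^{x_2}\!\int_0^{x_3}(\Box\Psi)(x_1+v+w,\;x_3+v-w)\,dw\,dv.
\end{equation}
By the integral representations, $\sqrt{\pi/2}\,\Box\Psi(x,y)$ is equal to
\[
\iint_{\xi>\eta>0}(\xi-\eta)(\xi^2-\eta^2)^2e^{-(\xi^2+\eta^2)/2}\big(\sinh\xi x\,\sinh\eta y-\sinh\eta x\,\sinh\xi y\big)d\xi\,d\eta.
\]
For $\xi>\eta$ the ratio $\sinh(\xi x)/\sinh(\eta x)$ is strictly increasing in $x>0$. Hence $\Box\Psi>0$ for $x>y>0$, and \eqref{rectangle} is positive. Finally, $\Box\Psi$ is antisymmetric and odd in each variable, so it vanishes to order four at the origin. Thus \eqref{rectangle} is $O(t^3)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection*{Bounds for compactly supported kernels}

\begin{lem}\label{bounds}
Let $\psi$ be even, smooth and supported in $[-u,u]$, $u\geq1$. Then $J_N(h_\psi)$, $M_N(h_\psi)$ and $E_N(h_\psi)$ are $O(\|\psi\|(u+\log N)^a)$. If $u\leq R$, then
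\[
E_N(h_\psi)\ll\|\psi\|\,N^{-(2n-3)(1-u/R)}(\log N)^a.
\]
\end{lem}

\begin{proof}
Let $T_1$ be a large constant times $u+\log N$. By Theorem \ref{FL} and Lemma \ref{kernel}, $I^T_{N,\cS}(h_\psi)$ and $J^T_{N,\cS}(h_\psi)$ differ by $O(\|\psi\|N^{-5})$ for $T\geq T_1$. The value at $0$ of a polynomial of degree less than $n$ is bounded by a constant, independent of $T_1$, times its supremum on $[T_1,2T_1]$. Hence
\begin{equation}\label{extrapolate}
J^0_{N,\cS}(h_\psi)\ll\sup_{T_1\leq T\leq2T_1}|I^T_{N,\cS}(h_\psi)|+\|\psi\|N^{-5}.
\end{equation}
Take $\cS=\cS_1$. The bound $|h_\psi|\ll\|\psi\|\Xi_u$ and Proposition \ref{count} with $H=8T_1$ give the last claim.

Take $\cS=G$ and use the last bound of Lemma \ref{kernel}. The integral of $\#\{g\in\Gamma_L:r(g)\leq2\}$ over $\cL_T$ is $O(T^{n-1})$, by Theorem \ref{FL} for level one and a fixed non-negative test function. This bounds $J_N$.

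The integrals in Proposition \ref{mainterms} for $f=h_\psi$ extend over a ball of radius $O(e^u)$. There the weights $\log|y|$ and $\log|\det Y|$ are $O(u)$, outside a set on which their absolute values have integral $O(1)$. So \eqref{HC1} bounds $M_N$, and hence $E_N=J_N-M_N$.
\end{proof}

\subsection*{Decomposing the heat kernel}

We have $e^{-t\Delta_p(\tau)}=\hat\psi_t(D_p)$, where
\[
\psi_t(s)=(4\pi t)^{-1/2}e^{-z_0^2t-s^2/4t}.
\]
Choose an even smooth partition of unity $\sum_{j\geq0}\omega_j=1$ with uniformly bounded derivatives, such that $\omega_j$ is supported in $j\leq|s|\leq j+2$. Put $h_{t,j}=h_{\omega_j\psi_t}$. Then $h_t=\sum_jh_{t,j}$, and by the Gaussian decay of $\psi_t$ the sum converges in $L^1$ with all derivatives. In particular Proposition \ref{mainterms} holds for $f=h_t$.

For $j\geq1$ we have $\|\omega_j\psi_t\|\ll(j+t+t^{-1})^ae^{-z_0^2t-j^2/4t}$. The usual bound for the $K$-Bessel function gives
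\begin{equation}\label{bessel}
\int_0^\infty\|\omega_j\psi_t\|\,t^{\sigma-1}dt\ll_\sigma j^{a+|\sigma|}e^{-z_0j}\qquad(\sigma\in\R).
\end{equation}
So if we apply $J_N$, $E_N$ or one of the terms of $M_N$ to $h_t-h_{t,0}$, the result has an entire Mellin transform. By Lemma \ref{bounds} and \eqref{bessel},
\begin{align}
\sT[E_N(h_t-h_{t,0})]&\ll R^a\sum_{j\leq R-2}e^{-z_0j}N^{-(2n-3)(1-j/R)}+\sum_{j>R-2}j^ae^{-z_0j}\notag\\
&\ll R^a\big(N^{-(2n-3)}+e^{-z_0R}\big)\ll N^{-\kappa}(\log N)^a.\label{far}
\end{align}
Here we used that the first sum is geometric, and that $\kappa=\min(2n-3,z_0R/\log N)$.

\subsection*{The part near the identity}

The function $h_{t,0}$ becomes singular as $t\to0$ and needs a different argument. Let $\mathcal V$ be the space of smooth functions supported in $r\leq2$ and invariant under conjugation by $K$. There is an $N_0$ such that for $N\geq N_0$ every $g\in\Gamma_L$ with $r(g)\leq2$ is unipotent. Indeed, its characteristic polynomial has bounded coefficients and is congruent to $(x-1)^n$ modulo $N$.

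For such $N$ we apply Arthur's expansion of the unipotent contribution \cite[Corollary 8.3]{Ar1} and the splitting formula \cite[\S18]{Ar2}. They express $J_N|_{\mathcal V}$ as a linear combination of real weighted orbital integrals. These are indexed by semistandard Levi and parabolic subgroups and by real unipotent classes, which form a finite set independent of $N$. Thus the restrictions $J_N|_{\mathcal V}$, $N\geq N_0$, span a \emph{finite-dimensional} space $\mathcal D$.

For fixed $f\in\mathcal V$ we have $|f|\ll_f\Xi_2$. The proof of \eqref{extrapolate} and Proposition \ref{count} with $u=2$ therefore give
\begin{equation}\label{fixed}
J_N(f)-M_N(f)=E_N(f)\ll_fN^{-(2n-3)}(\log N)^a.
\end{equation}
Now $M_N$ is a combination of $1$, $N^{1-n}\log N$, $N^{1-n}$ and, for $n=4$, also $N^{-4}\log N$ and $N^{-4}$. Its coefficients are distributions independent of $N$. By \eqref{fixed} they are, one after another, pointwise limits of elements of $\mathcal D$. Hence they lie in $\mathcal D$, and so does $E_N$.

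The Mellin transform of $J_N(h_{t,0})$ is meromorphic, because it differs from that of $J_N(h_t)$ by an entire function. So $D\mapsto\sT[D(h_{t,0})]$ is a well-defined linear form on $\mathcal D$. Every linear form on $\mathcal D$ is evaluation at a fixed element of $\mathcal V$. Therefore \eqref{fixed} gives
\[
\sT[E_N(h_{t,0})]\ll N^{-(2n-3)}(\log N)^a.
\]
Together with \eqref{far}, this proves
\begin{equation}\label{reduced}
\mathcal E(N)=\sT[M_N(h_t)-h_t(1)]+O\big(N^{-\kappa}(\log N)^a\big),
\end{equation}
where $\sT$ may be applied to each coefficient of $M_N(h_t)$ separately.

\subsection*{The constants}

By Proposition \ref{mainterms}, formula \eqref{reduced} has the shape stated in Theorem \ref{main}. For $n=4$ there is no term $N^{-3}\log N$, because $h_t^{(3,1)}=0$. We have $\sT[e^{-tz^2}/\sqrt{4\pi t}]=-z/2$. For $n=3$, Lemma \ref{constant} and \eqref{lef} give
\[
A=-c_{3,1}\sT[h_t^{(2,1)}(1)]=\frac2{\zeta(3)}\sum\eps kz,\qquad\sum\eps kz=\sqrt{2/3}\;l(3l+2m).
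\]
For $n=4$ they give
\[
A=-c_{4,2}\sT[h_t^{(2,2)}(1)]=-\frac{60}{\pi^2\zeta(3)}\sum\eps kk'z,\qquad\sum\eps kk'z=-2l\,l_2(l+l_2).
\]
The function $\cW$ decays exponentially by Proposition \ref{weighted}. Proposition \ref{positive} now gives
\[
C=c_{4,1}\sT[\cW]=\frac{45}{\pi^2}\int_0^\infty\cW(t)\frac{dt}t>0.
\]

To evaluate $C$, put $\mu(v)=z^2+v^2/4$ and rewrite Proposition \ref{weighted} as
\[
2\pi^3\cW(t)=\sum\eps k\Big(\int_0^{\sqrt2k'}\Big(\frac2t+k^2-k'^2\Big)e^{-t\mu(v)}dv-\frac{\sqrt2k'}te^{-t\mu(\sqrt2k')}\Big).
\]
Use $2\sT[e^{-t\mu}]=-\log\mu$ and $2\sT[e^{-t\mu}/t]=\mu\log\mu-\mu$, and integrate by parts in $v$. The polynomial terms add up to an alternating polynomial of degree four in $\Lambda$, which must vanish. What remains is
\begin{multline}\label{Cformula}
C=\frac{45}{2\pi^5}\sum_{i<j}\eps k\Big(\sqrt2\,k'\big(z^2+\tfrac56k'^2-k^2\big)\log(2z^2+k'^2)\\
+4z\big(\tfrac43z^2+k'^2-k^2\big)\arctan\frac{k'}{\sqrt2\,z}\Big),
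\end{multline}
with $\eps,k,k',z$ as in Section \ref{gap}. This completes the proof of Theorem \ref{main}.\qed

\begin{rmk}
Multiplying the metric by a constant $c$, for instance to use the Killing form, multiplies the Mellin transforms of the heat traces by $c^s$. The proof is unaffected. The Mellin transforms defining $A$ and $C$ are holomorphic at $0$, so $A\vol(X(N))$ and $C\vol(X(N))$ do not depend on this choice.
\end{rmk}

\section{Appendix}

\noindent We prove the count used in Lemma \ref{free}. The point is that the bound does not depend on the polynomial, which may have repeated roots.

\begin{prop}\label{ideals}
Let $P\in\Z[x]$ be monic of degree $d$ and let $\cO=\Z[x]/P$. Let $a_k(j)$ be the number of submodules of $\cO^k$ of index $j$. If $k=1$ or $k=d=2$, then
\[
\sum_{j\leq y}a_k(j)j^{-k}\ll(\log2y)^a\qquad(y\ge1),
\]
with constants depending only on $d$.
\end{prop}

\begin{proof}
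Let $k=1$. Let $\mathcal J$ be the set of ideals of $\Z[x]$ of index $p^j>1$ that contain some monic polynomial of degree $d$. We count them using the bases of Szekeres \cite{Sz}. An ideal $J\in\mathcal J$ has a $\Z$-basis $f_i=b_ix^i+\cdots$, $i\geq0$, with $b_i\mid b_{i-1}$, $b_d=1$ and $\prod b_i=p^j$. It is generated as an ideal by $f_0,\dots,f_d$. Given the part $J_{<i}$ of degree less than $i$, we have
\[
(b_{i-1}/b_i)f_i\equiv xf_{i-1}\bmod J_{<i}.
\]
This leaves at most $(b_{i-1}/b_i)^i$ choices for $f_i$ modulo $J_{<i}$. The product of these numbers is $p^j$, so $\#\mathcal J\leq(j+1)^dp^j$.

For $J\in\mathcal J$, the element $1$ has maximal additive order in $\Z[x]/J$. This order is $p^e$ with $e\geq j/d$. Choose an additive map $\ell\colon\Z[x]/J\to\Z/p^e$ with $\ell(1)=1$. Then $c\mapsto\ell(P(x+c))$ is a monic polynomial of degree $d$ modulo $p^e$. Factoring a monic lift over $\overline{\Q}_p$ shows that its zeros lie in at most $d$ classes modulo $p^{\lceil e/d\rceil}$. So $P(x+c)\in J$ for a proportion at most $dp^{-\lceil j/d^2\rceil}$ of the residues $c$ modulo $p^j$.

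Translation of $x$ permutes $\mathcal J$, so each $P(x+c)$ lies in exactly $a_1(p^j)$ members of $\mathcal J$. Averaging over $c$ gives
\[
a_1(p^j)p^{-j}\leq d(j+1)^dp^{-\lceil j/d^2\rceil}.
\]
Since $a_1$ is multiplicative, the sum in the statement is at most $\prod_{p\leq y}(1+O_d(1/p))\ll(\log2y)^a$.

Now let $k=d=2$. A submodule of $\cO^2$ is determined by its intersection $J_1$ with the first factor, its projection $J_2$ to the second factor, and a homomorphism $J_2\to\cO/J_1$. We can write $J_2=e(\Z b+\Z(x-c))$, which has index $e^2b$. The images $v,w\in\cO/J_1$ of the two basis vectors satisfy $(x-c)v=bw$. The map $(v,w)\mapsto(x-c)v-bw$ has cokernel of order at most $b$. So there are at most $b[\cO:J_1]\leq[\cO:J_1][\cO:J_2]$ homomorphisms. Hence
\[
\sum_{j\leq y}a_2(j)j^{-2}\leq\Big(\sum_{j\leq y}a_1(j)j^{-1}\Big)^2.\qedhere
\]
\end{proof}

\end{document}
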